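\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{asser}{Assertion}
\renewcommand{\theasser}{\Alph{asser}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title{Wilson's algorithm for the free uniform spanning forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The branches of the free uniform spanning forest may pass through infinity, where chronological loop erasure comes to an end. Working in a soft topology on paths, we erase the loops of the random walk reflected off infinity and define what it means for another walk to meet the result. We prove that the corresponding version of Wilson's algorithm generates the free forest of every locally finite network, whether or not the forest is connected. This answers a question of Gwynne and Sung.
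\end{abstract}

\maketitle

\section{Introduction}

Wilson's algorithm \cite{w} builds the uniform spanning tree of a finite network out of loop-erased random walks. On an infinite network this tree has two natural limits, the wired forest and the free forest \cite{p, blps}. The algorithm was extended to the wired forest in \cite{blps}, and much of the theory of that forest rests on this extension. For the free forest it has been available only when the forest is connected \cite{gs}. We remove this restriction. The difficulty is that a branch may run to infinity and come back, perhaps infinitely often. Markov chains whose states become instantaneous in the limit behave in the same way, and we use the idea proposed for them by Landim \cite{l}: a path is described by its visits to finite sets, and limits are taken one finite set at a time.

\smallskip\noindent{\bf 1. The free forest.}
Let $G=(V,E)$ be an infinite, connected, locally finite simple graph with conductances $c(e)>0$, and fix a root $o\in V$. Let $\pi(x)=\sum_y c(x,y)$ and $p(x,y)=c(x,y)/\pi(x)$. An oriented edge $e$ has a tail $e^-$ and a head $e^+$. The energy of $f:V\to\bb R$ is
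\[
\mc E(f)\;=\;\sum_{e\in E}c(e)\,[f(e^+)-f(e^-)]^2\;.
\]
For $o\in T\subset V$, the functions of finite energy which vanish on $T$ form a Hilbert space $\mc H_T$ with squared norm $\mc E$. Denote by $\Gamma_T$ its reproducing kernel, and write $\Gamma_o$ if $T=\{o\}$.

For $g:V\times V\to\bb R$ and a finite set $B\subset E$, oriented arbitrarily, let
\[
\Phi_g(B)\;=\;\det\Big[c(b)\big\{g(a^-,b^-)-g(a^-,b^+)-g(a^+,b^-)+g(a^+,b^+)\big\}\Big]_{a,b\in B}\;.
\]
Empty determinants are equal to $1$. The free uniform spanning forest $\mf F$ is the limit in law of the $c$-weighted spanning trees of finite connected subgraphs which increase to $G$. By the transfer current theorem \cite{bp}, \cite[Theorem 7.8]{blps}, its law is characterized by
\begin{equation}\label{e1}
\mb P[B\subset\mf F]\;=\;\Phi_{\Gamma_o}(B)\quad\text{for all finite }B\subset E\;.
\end{equation}

\smallskip\noindent{\bf 2. The reflected walk.}
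Gwynne and Sung \cite{gs} constructed a recurrent process on $V\cup\{\infty\}$, the random walk reflected off infinity. It jumps from a vertex according to $p$, and it enters each finite set according to the energy-minimizing harmonic measure. They ran Wilson's algorithm with this process, stopping each walk when it hits a vertex of the previous branches and erasing its loops chronologically. The output has the law of $\mf F$ on the event that the forest is connected. In general it does not, because their erasure ends the first time it reaches infinity. In the remark which closes \cite[Section 1.4.3]{gs}, they ask for a loop erasure which reflects off infinity and for which the algorithm gives exactly the free forest.

Connectivity of $\mf F$ has probability zero or one \cite{ly}. The question therefore concerns all networks with a disconnected free forest. These include $\bb Z^d$, $d\ge5$ \cite{p}, and some products of a regular tree with a finite graph \cite{pt}.

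\smallskip\noindent{\bf 3. Soft paths and their erasure.}
A \emph{soft path} is a totally ordered set of \emph{steps}, each labelled by an oriented edge, in which every vertex is the tail of finitely many steps. The jumps made by the reflected walk before it hits $o$ form a soft path.

For $v\in V$, let $\mf E_v\omega$ be the path obtained from $\omega$ by deleting all steps from the first one with tail $v$ up to, but not including, the last one with tail $v$. If $v$ is not a tail, $\mf E_v\omega=\omega$. Fix an enumeration $v_1,v_2,\dots$ of $V\setminus\{o\}$, let $V_n=\{v_1,\dots,v_n\}$, and set
\begin{equation}\label{e2}
\mf L_n\omega\;=\;\mf E_{v_n}\cdots\mf E_{v_1}\omega\;,\qquad
\mf L\omega\;=\;\bigcap_{n\ge1}\mf L_n\omega\;.
\end{equation}
We call $\mf L\omega$, the set of steps which are never deleted, the \emph{soft loop erasure} of $\omega$. Its tails are distinct. Denote by $K(\omega)$ the set of these tails, and by $K_n(\omega)$ the set of tails of $\mf L_n\omega$ which belong to $V_n$.

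Erasure in stages is due to Cao \cite{c}. He proved that for finite chains it has the law of the chronological erasure, and he used it to construct loop-erased paths in resistance spaces. For Wilson's algorithm one must also decide when the next walk meets the branch. The branch has a part at infinity, and we shall see that the walk may have to stop there although it hits no vertex of $K(\omega)$. A related loss of information in infinite-volume limits is treated in \cite{hh}.

\smallskip\noindent{\bf 4. The algorithm.}
We specify a killed walk by its Green function $g$, normalized so that $g(x,y)\pi(y)$ is the expected number of visits to $y$ starting from $x$ (Definition \ref{d1}). If the walk is also killed on a finite set $K$, its Green function becomes
\begin{equation}\label{e3}
g^K(x,y)\;=\;g(x,y)-\sum_{z,w\in K}g(x,z)\,(g_K)^{-1}(z,w)\,g(w,y)\;,
\end{equation}
where $g_K$ is the restriction of $g$ to $K\times K$.

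Let $x_1,x_2,\dots$ be any enumeration of $V\setminus\{o\}$. Start with $g_0=\Gamma_o$, which corresponds to the reflected walk stopped at the root, and repeat the following for $j\ge1$.

\smallskip\noindent{\it Step 1:} Run a walk $X_j$ from $x_j$ with Green function $g_{j-1}$.

\smallskip\noindent{\it Step 2:} Add to the forest the edges crossed by $\mf LX_j$.

\smallskip\noindent{\it Step 3:} Kill all later walks on the new branch, by setting
\begin{equation}\label{e4}
g_j\;=\;\lim_{n\to\infty}\,(g_{j-1})^{K_n(X_j)}\;.
\end{equation}

There are two main results. Theorem \ref{t1} states that the limit \eqref{e4} exists almost surely. The sets $K_n$ are not monotone, and the proof consists in showing that the principal minors of $g^{K_n}$ are reverse martingales. Theorem \ref{t2} states that on every network the output is the free uniform spanning forest.

Theorem \ref{t2} also shows that $X_j$ can be taken to be an initial segment of the walk used in \cite{gs}, that is, of a reflected walk run until it hits a vertex of the previous branches. The part which is discarded goes from these branches, met at infinity, back to these branches. It is one more loop, based at the tree already built.

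We determine exactly when this last erasure can be omitted. It is superfluous on $\bb Z^d$, $d\ge3$, and on products of a tree with a finite graph. On some networks, omitting it gives the wrong forest. Our general definition of the initial segment involves an independent uniform variable, and we do not know whether this randomization is ever needed.

The plan is as follows. In Section \ref{s2} we construct killed walks on the space of soft paths and show that their class is closed under limits. In Section \ref{s3} we compute the law of the partial erasures. The two main results are proved in Section \ref{s4}. In Section \ref{s5} we compare Step 3 with killing at vertices only.

\section{The space of soft paths}\label{s2}

Denote by $\Omega$ the set of soft paths, up to label-preserving order isomorphism. For a finite set $A\subset V$, let $\mf R_A\omega$ be the finite word formed by the steps of $\omega$ with tail in $A$. These words are consistent: $\mf R_A\mf R_B=\mf R_A$ if $A\subset B$. Conversely, every consistent family of finite words comes from exactly one soft path, the increasing union of the words. A step will be identified by its tail and by its rank among the steps with that tail.

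Endow $\Omega$ with the \emph{soft topology}: $\omega_n\to\omega$ if, for each finite $A$, $\mf R_A\omega_n=\mf R_A\omega$ for $n$ large. This is a version without time of the topology of \cite{l}. The space $\Omega$ is a closed subset of a countable product of countable discrete spaces. Hence consistent laws for the words $\mf R_A\omega$ define a law on $\Omega$. Moreover, as in \cite[Theorem 4.1]{l}, a sequence of laws converges if and only if all its projections do.

\begin{definition}\label{d1}
A \emph{Green function} with domain $D\subset V\setminus\{o\}$ is a symmetric function $g:V\times V\to\bb R$, vanishing outside $D\times D$, such that
\begin{enumerate}
\item[(a)] $\sum_z c(x,z)[g(x,y)-g(z,y)]=\mb 1\{x=y\}$ for $x\in D$, $y\in V$;
\item[(b)] for each finite $A\subset D$ and each $x\in V$ there is a sub-probability measure $H_A(x,\cdot)$ on $A$ such that $g(x,y)=\sum_{z\in A}H_A(x,z)\,g(z,y)$ for all $y\in A$.
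\end{enumerate}
\end{definition}

Fix such a function. Let $N(x,y)=g(x,y)\pi(y)$, and define a substochastic matrix on $A$ by $Q_A(x,z)=\sum_y p(x,y)H_A(y,z)$. By (a) and (b), $(I-Q_A)N_A=I$. Thus $1$ is not an eigenvalue of $Q_A$, the spectral radius of $Q_A$ is smaller than one, and
\begin{equation}\label{e5}
N_A\;=\;\sum_{k\ge0}Q_A^k\;,\qquad H_A(x,z)\;=\;\sum_{y\in A}g(x,y)\,(g_A)^{-1}(y,z)\;.
\end{equation}
In particular $g\ge0$, $g(x,x)\ge1/\pi(x)$ on $D$, and $H_A$ is unique. The measure $H_A(x,\cdot)$ is the unit mass at $x$ if $x\in A$, and vanishes if $x\notin D$.

\begin{lemma}\label{l1}
For each $x\in V$ there is a unique law $\mb P^g_x$ of a soft path $X$ with tails in $D$ such that, for all finite $A\subset D$, and with $y_0=x$,
\begin{equation}\label{e6}
\mb P^g_x\big[\mf R_AX=(z_i,y_i)_{i=1}^r\big]
\;=\;[1-H_A(y_r,A)]\prod_{i=1}^rH_A(y_{i-1},z_i)\,p(z_i,y_i)\;.
\end{equation}
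\end{lemma}

\begin{proof}
Draw alternately $z_i$ from $H_A(y_{i-1},\cdot)$ and $y_i$ from $p(z_i,\cdot)$, and stop with the missing probability. The tails form a Markov chain with matrix $Q_A$, so the word is finite and has the law \eqref{e6}.

Let $A\subset B\subset D$ be finite. In the procedure for $B$ started from $y$, let $H'(y,\cdot)$ be the law of the first tail which belongs to $A$. Computing in two ways the expected number of tails equal to $w\in A$, we get
\[
\sum_{z\in A}H'(y,z)N(z,w)\;=\;\sum_{z\in B}H_B(y,z)N(z,w)\;=\;N(y,w)\;.
\]
Hence $H'=H_A$. By the strong Markov property, the laws \eqref{e6} are consistent.
\end{proof}

We call $X$ the walk with Green function $g$. It is empty if $x\notin D$. For $K\subset V$, let $X^K$ be the set of steps of $X$ which strictly precede all steps with tail in $K$.

\begin{asser}\label{a1}
If $K\subset D$ is finite, $g^K$ is a Green function with domain $D\setminus K$. Its kernels are $H^K_A(x,z)=H_{A\cup K}(x,z)$, $z\in A$, and $X^K$ has law $\mb P^{g^K}_x$.
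\end{asser}

\begin{proof}
Symmetry, the support condition and (a) are clear from \eqref{e3}. For $y\in A\subset D\setminus K$, the function $g^K(\cdot,y)$ is a linear combination of the functions $g(\cdot,w)$, $w\in A\cup K$, and it vanishes on $K$. Property (b) for $g$ and $A\cup K$ therefore gives (b) for $g^K$, with the stated kernel. The last claim follows by cutting the word $\mf R_{A\cup K}X$ before its first step with tail in $K$.
\end{proof}

\begin{asser}\label{a2}
Let $g_n$ be Green functions with domains $D_n$ which converge pointwise to a finite function $g$. Then $g$ is a Green function, its domain is the pointwise limit of $D_n$, the kernels $H_A$ converge, and $\mb P^{g_n}_x\to\mb P^g_x$ in the soft topology.
\end{asser}

\begin{proof}
Since $g_n(x,x)$ is either $0$ or at least $1/\pi(x)$, the domains converge to $D=\{x:g(x,x)>0\}$. Property (a) passes to the limit by local finiteness, and (b) by compactness of the set of sub-probability measures on $A$. The rest follows from \eqref{e5} and \eqref{e6}.
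\end{proof}

\begin{asser}\label{a3}
For $o\in T\subset V$, $\Gamma_T$ is a Green function with domain $V\setminus T$. The function $H_A(\cdot,z)$ is the element of $\mc H_T$ of least energy among those equal to $\mb 1_z$ on $A$. If $K\subset V\setminus T$ is finite, $(\Gamma_T)^K=\Gamma_{T\cup K}$. If $X$ has Green function $\Gamma_o$, then $X^T$ has Green function $\Gamma_T$.
\end{asser}

\begin{proof}
Property (a) is the reproducing property applied to $\mb 1_x$. The extension of least energy in $\mc H_T$ of data given on $A$ is the extension orthogonal to $\mc H_{T\cup A}$. It is linear in the data and, by truncation, takes values in $[0,1]$ if the data do. For $y\in A$, $\Gamma_T(\cdot,y)$ is orthogonal to $\mc H_{T\cup A}$. This proves (b).

The orthogonal complement of $\mc H_{T\cup K}$ in $\mc H_T$ is spanned by $\Gamma_T(\cdot,z)$, $z\in K$, which gives $(\Gamma_T)^K=\Gamma_{T\cup K}$. Finally, the spaces $\mc H_{\{o\}\cup(T\cap V_k)}$ decrease to $\mc H_T$, so their kernels converge to $\Gamma_T$, while $X^{T\cap V_k}\to X^T$ in the soft topology. It remains to apply Assertions \ref{a1} and \ref{a2}.
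\end{proof}

For $T=\{o\}$, $H_A$ is the restriction to $A$ of the energy-minimizing harmonic measure on $A\cup\{o\}$. Thus $\mb P^{\Gamma_o}_x$ is the law of the ordered set of jumps made by the reflected walk of \cite{gs} before it hits $o$.

We conclude this section by showing that a limit of killed walks is an initial segment of the original walk. Let $g$, $g'$ be Green functions with domains $D\supset D'$ and kernels $H$, $H'$. Let $X$ have law $\mb P^g_x$, let $t$ be a step of $X$, and let $A\subset D$ be a finite set containing its tail. If $(z_1,y_1),\dots,(z_i,y_i)$ are the steps of $\mf R_AX$ up to and including $t$, and $y_0=x$, set
\begin{equation}\label{e7}
M_A(t)\;=\;\prod_{l=1}^i\frac{H'_{A\cap D'}(y_{l-1},z_l)}{H_A(y_{l-1},z_l)}\;,\qquad
M(t)\;=\;\lim_{k\to\infty}M_{V_k\cap D}(t)\;.
\end{equation}
Here $H'_{A\cap D'}(\cdot,z)=0$ for $z\notin D'$. Note that $M(t)$ depends only on the steps up to $t$.

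\begin{lemma}\label{l2}
Suppose that $g'=\lim_ng^{K_n}$ for some finite sets $K_n\subset D$. Almost surely, $M$ exists, takes values in $[0,1]$ and is non-increasing along $X$. If $U$ is uniform on $[0,1]$ and independent of $X$, the initial segment $\{t:M(t)>U\}$ has law $\mb P^{g'}_x$.
\end{lemma}

\begin{proof}
Fix $A$. For $n$ large, $A\setminus K_n=A\cap D'$. By Assertion \ref{a1} and the Markov property of $\mf R_{A\cup K_n}X$, the probability that $t\in X^{K_n}$ given $\mf R_AX$ is the product in \eqref{e7} with $H^{K_n}$ in place of $H'$. By Assertion \ref{a2}, it converges to $M_A(t)$.

Thus all projections of the pair $(X,X^{K_n})$ converge in law. The limit is a pair $(X,X')$ in which $X'$ is an initial segment of $X$ with law $\mb P^{g'}_x$, and $\mb P[t\in X'\,|\,\mf R_AX]=M_A(t)$. By martingale convergence, $M(t)=\mb P[t\in X'\,|\,X]$. Given $X$, the events $\{t\in X'\}$ are nested and determine $X'$. Their probabilities therefore determine the conditional law of $X'$, and they are the same for the segment $\{t:M(t)>U\}$.
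\end{proof}

\section{The soft loop erasure}\label{s3}

In this section $g$ is a Green function with domain $D$, $x\in D$, and $X$ has law $\mb P=\mb P^g_x$. We write $K_n$, $K$ for $K_n(X)$, $K(X)$.

For each finite $A$, the words $\mf R_A\mf L_nX$ decrease with $n$, and so are eventually constant. Hence $\mf L_nX\to\mf LX$ in the soft topology, and $K_n\to K$ pointwise. Note also that $\mf E_v$ commutes with $\mf R_A$ if $v\in A$.

\begin{asser}\label{a4}
Almost surely, $\mf LX$ has a first step, whose tail is $x$. A step of $\mf LX$ with head $y\in D$ is immediately followed by a step with tail $y$, and a step with head outside $D$ is the last one. If $\mf LX$ is finite, $\mf L_nX=\mf LX$ for $n$ large.
\end{asser}

\begin{proof}
By \eqref{e6}, $X$ has the properties stated in the first two sentences. They are preserved by each $\mf E_v$. If $y\in V_n$, the path $\mf L_nX$ has at most one step with tail $y$. Thus the first step, and the successor of a step which is never deleted, eventually do not depend on $n$, and the properties pass to $\mf LX$. If $\mf LX$ is finite, then for $n$ large $\mf L_nX$ begins with the steps of $\mf LX$, the last of which has its head outside $D$.
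\end{proof}

The next lemma is a determinantal form of Cao's theorem \cite{c}. Let $Q$ be a non-negative matrix on a finite set $A$ with spectral radius smaller than one, and let $N=(I-Q)^{-1}$. For $J\subset A$, let $N^J$ be the same matrix for the restriction of $Q$ to $A\setminus J$. It is the Schur complement of $N_J$ in $N$, so that
\begin{equation}\label{e8}
\det N_{J\cup J'}\;=\;\det N_J\;\det N^J_{J'}\quad\text{if }J\cap J'=\varnothing\;.
\end{equation}
Give a sequence $w=(w_1,\dots,w_r)$ in $A$ the weight $q(w)=\prod_{i<r}Q(w_i,w_{i+1})$. The operator $\mf E_u$ acts on such sequences as it does on the tails of a word. It changes neither the first nor the last value.

\begin{lemma}\label{l3}
Let $u_1,\dots,u_n\in A$ be distinct. Let $\eta$ be a sequence in which each $u_i$ occurs at most once, and let $J$ be the set of those which occur. Then
\[
\sum_{w\,:\,\mf E_{u_n}\cdots\mf E_{u_1}w=\eta}q(w)\;=\;q(\eta)\,\det N_J\;.
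\]
\end{lemma}

\begin{proof}
We argue by induction on $n$, for all $A$ and $Q$ at once. The case $n=0$ is trivial. Let $u=u_n$ and $U=\{u_1,\dots,u_{n-1}\}$. If $u\notin J$, the only preimage of $\eta$ under $\mf E_u$ is $\eta$, and the induction hypothesis applies.

Suppose that $u\in J$, and let $J_0=J\setminus\{u\}$. The preimages of $\eta$ under $\mf E_u$ are obtained by replacing its entry $u$ by a sequence $\lambda$ from $u$ to $u$. Only those in which each point of $U$ occurs at most once contribute. This means that $\lambda$ avoids $J_0$ and visits each point of $U\setminus J_0$ at most once. By the induction hypothesis and \eqref{e8}, the sum equals
\[
q(\eta)\,\det N_{J_0}\sum_\lambda q(\lambda)\,\det N^{J_0}_{\lambda\cap U}\;.
\]
Apply the induction hypothesis again, now on $A\setminus J_0$ and to the points of $U\setminus J_0$. It shows that the last sum is the total weight of all sequences from $u$ to $u$ in $A\setminus J_0$, which is $N^{J_0}(u,u)$. We conclude by \eqref{e8}.
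\end{proof}

\begin{lemma}\label{l4}
Let $A\subset D$ be a finite set containing $x$ and $V_n\cap D$, and let $S\subset A$. Let $\eta$ be a word with tails in $A\setminus S$ in which each point of $V_n$ is a tail at most once, and let $J$ be the set of its tails in $V_n$. Then
\[
\mb P\big[\mf R_A\mf L_nX=\eta\,,\ X\text{ has no tail in }S\big]
\;=\;\mb P[\mf R_AX=\eta]\;\det(g^S)_J\,\prod_{z\in J}\pi(z)\;.
\]
\end{lemma}

\begin{proof}
Both sides vanish if $x\in S$. Otherwise, the probability of a sequence of tails for $\mf R_AX$ starting at $x$ is its weight for $Q_A$, multiplied by a factor which depends only on its last entry. Apply Lemma \ref{l3} to the restriction of $Q_A$ to $A\setminus S$, whose Green matrix is $g^S(y,z)\pi(z)$. This gives the formula for the tails of $\eta$.

Given the tails $z_1,\dots,z_r$ of $\mf R_AX$, the heads are independent by \eqref{e6}. The law of the $i$-th head depends only on $(z_i,z_{i+1})$, where $z_{r+1}$ is a cemetery point. An erasure is determined by the tails, and it does not change the pair $(z_i,z_{i+1})$ attached to a surviving step. Hence the heads contribute the same factor to both sides.
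\end{proof}

Take $S=\varnothing$ and $A=V_n\cap D\ni x$. Then $\mf R_A\mf L_nX$ has the law
\begin{equation}\label{e9}
\lambda_A(\eta)\;=\;\mb P[\mf R_AX=\eta]\,\det N_J
\end{equation}
on the words $\eta$ with distinct tails in $A$, where $J$ is the set of tails of $\eta$.

The chronological erasure of \cite{gs} consists of the last step of $X$ with tail $x$, followed by the last step whose tail is the head of that one, and so on. The soft erasure continues it, in law, beyond its first passage through infinity.

\begin{proposition}\label{p1}
The law of $\mf LX$ does not depend on the enumeration $(v_n)$. Its first step and the iterated successors of this step have the law of the chronological erasure of $X$.
\end{proposition}

\begin{proof}
Fix a finite word $\xi$ with distinct tails in $D$. For a finite $A\subset D$ containing $x$ and these tails, let $f_A$ be the $\lambda_A$-probability of containing $\xi$ as a subsequence. If $A\subset B$, an enumeration which lists first $A$ and then $B\setminus A$ shows that $f_B\le f_A$. Hence, for every enumeration, $\mf LX$ contains $\xi$ with probability $\inf_Af_A$. By downward induction on the length of $\xi$, these numbers determine the law of each projection of $\mf LX$.

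A decomposition at the successive last exits, together with \eqref{e8}, shows that \eqref{e9} is also the law of the chronological erasure of $\mf R_AX$. If $\xi$ is a nearest-neighbor path from $x$, then $f_A$ is therefore, for every $A$, the probability that the chronological erasure of $X$ begins with $\xi$. By Assertion \ref{a4}, $\mf LX$ contains such a path if and only if it begins with it.
\end{proof}

\section{Convergence of the killed walks}\label{s4}

We keep the notation of the previous section.

\begin{theorem}\label{t1}
For every $n\ge1$ and every $S\subset V_n\cap D$,
\begin{equation}\label{e10}
\mb P\big[X\text{ has no tail in }S\,\big|\,\mf L_nX\big]\;=\;\frac{\det(g^{K_n})_S}{\det g_S}\;\cdot
\end{equation}
Almost surely, $g^{K_n}$ converges pointwise to a Green function $g'$ with domain $D\setminus K$, and $\mb P^{g^{K_n}}_y\to\mb P^{g'}_y$ in the soft topology for all $y\in V$.
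\end{theorem}

\begin{proof}
Let $A$ be as in Lemma \ref{l4}, and condition on $\mf R_A\mf L_nX=\eta$, so that $K_n=J$. If $\eta$ has a tail in $S$, then $J$ meets $S$, and both the conditional probability and the determinant vanish. Otherwise, apply Lemma \ref{l4} to $S$ and to the empty set. By the Schur complement formula, the conditional probability is
\[
\frac{\det(g^S)_J}{\det g_J}\;=\;\frac{\det g_{S\cup J}}{\det g_S\,\det g_J}\;=\;\frac{\det(g^J)_S}{\det g_S}\;\cdot
\]
Letting $A$ increase to $D$ gives \eqref{e10}.

Since $\mf L_{n+1}X$ is a function of $\mf L_nX$, the $\sigma$-algebras in \eqref{e10} decrease. By the reverse martingale theorem, $\det(g^{K_n})_S$ converges almost surely to a finite limit for each finite $S\subset D$. Singletons give the convergence of $g^{K_n}(a,a)$. Pairs then give the convergence of $g^{K_n}(a,b)^2$, and hence of the non-negative numbers $g^{K_n}(a,b)$. The remaining claims follow from Assertions \ref{a1} and \ref{a2}.
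\end{proof}

For $B\subset E$ and a soft path $\omega$, denote by $B\setminus\omega$ the set of edges of $B$ which $\omega$ does not cross.

\begin{lemma}\label{l5}
For every finite $B\subset E$, we have $0\le\Phi_g(B)\le1$ and
\[
\Phi_g(B)\;=\;\mb E\big[\Phi_{g'}(B\setminus\mf LX)\big]\;.
\]
\end{lemma}

\begin{proof}
Take $n$ so large that $W=V_n\cup\{o\}$ contains $x$ and the endpoints of $B$, and let $A=V_n\cap D$. We define a finite network on $A\cup\{\partial\}$, with multiple edges and loops. Its \emph{direct} edges are the edges of $G$ with both endpoints in $W$, the points of $W\setminus D$ being merged into $\partial$. In addition, each $y\in A$ is joined to each $z\in A$ and to $\partial$ by \emph{indirect} edges, of respective conductances
\[
\sum_{w\notin W}c(y,w)\,H_A(w,z)\;,\qquad\sum_{w\notin W}c(y,w)\,[1-H_A(w,A)]\;.
\]
The first sum equals $\pi(y)Q_A(y,z)-c(y,z)$. It is symmetric in $y$, $z$ because $\pi(y)Q_A(y,z)=\pi(y)\mb 1\{y=z\}-(g_A)^{-1}(y,z)$. The total conductance at $y$, with loops counted once, is $\pi(y)$. The Laplacian of the network, restricted to $A$, is $\Delta=(g_A)^{-1}$. In particular the network is connected.

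Let $\mf T$ be its weighted spanning tree. The transfer current theorem for finite networks \cite{bp} states that the probability of $B\subset\mf T$ is $\Phi_h(B)$, where $h$ is $\Delta^{-1}$ extended by zero to $\partial$. This is $\Phi_g(B)$, which proves the bounds.

Read a step $(z_i,y_i)$ of $\mf R_AX$ as a direct edge if $y_i\in W$. Otherwise read it as the indirect edge from $z_i$ to $z_{i+1}$, where $z_{r+1}=\partial$. By \eqref{e6}, we obtain the random walk on the finite network, stopped at $\partial$. By \eqref{e9}, the word $\mf R_A\mf L_nX$, read in the same way, is a given self-avoiding path $\gamma$ from $x$ to $\partial$ with probability
\[
c(\gamma)\,\det g_J\;=\;c(\gamma)\,\frac{\det\Delta_{A\setminus J}}{\det\Delta}\;\cdot
\]
Here $J$ is the set of vertices of $\gamma$ in $A$, and $c(\gamma)$ is the product of the conductances along $\gamma$. By the matrix-tree theorem, this is the probability that $\gamma$ is the path from $x$ to $\partial$ in $\mf T$.

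Given this event, the rest of $\mf T$ is the weighted spanning tree of the network in which $J$ is merged into $\partial$. The inverse of $\Delta_{A\setminus J}$ is the restriction of $g^J$. A second use of the transfer current theorem yields
\[
\Phi_g(B)\;=\;\mb E\big[\Phi_{g^{K_n}}(B\setminus\mf L_nX)\big]\;,
\]
where the integrand is a probability. For $n$ large $B\setminus\mf L_nX=B\setminus\mf LX$. The lemma follows from Theorem \ref{t1} and bounded convergence.
\end{proof}

We return to the algorithm of the introduction. Let $F_j$ be the set of edges crossed by $\mf LX_1,\dots,\mf LX_j$, and let
\[
F\;=\;\bigcup_{j\ge1}F_j\;,\qquad T_j\;=\;\{o\}\cup K(X_1)\cup\dots\cup K(X_j)\;.
\]

\begin{theorem}\label{t2}
On every infinite, connected, locally finite network, for every root and all enumerations $(v_n)$, $(x_j)$, the algorithm is almost surely well defined, and $F$ has the law of the free uniform spanning forest.

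Moreover, the walks $X_j$ can be realized as follows. Let $Y_j$ be independent reflected walks from $x_j$, stopped at $o$, and let $U_j$ be independent uniform variables. Then one may take
\[
X_j\;=\;\{t\in Y_j:M_j(t)>U_j\}\;,
\]
where $M_j$ is the function \eqref{e7} for the pair $(g_0,g_{j-1})$. This is an initial segment of $(Y_j)^{T_{j-1}}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{t1} at stage $j$, conditionally on the previous stages. If $x_j\in T_{j-1}$, the walk is empty and nothing changes. By induction, $g_j$ is almost surely a Green function with domain $V\setminus T_j$. By Assertion \ref{a4}, $x_j\in T_j$.

Fix a finite $B\subset E$. By Lemma \ref{l5}, $\Phi_{g_j}(B\setminus F_j)$ is a martingale. Choose $j$ so that all endpoints of $B$ belong to $\{o,x_1,\dots,x_j\}$. Since $g_j$ vanishes at these points, $\Phi_{g_j}(B\setminus F_j)=\mb 1\{B\subset F_j\}$. Later branches have no tail in $T_j$, so they cross no edge of $B$. Therefore
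\[
\mb P[B\subset F]\;=\;\Phi_{g_0}(B)\;,
\]
which is \eqref{e1}.

For the second part, apply Lemma \ref{l2} in turn to the pairs $(g_0,g_1),\dots,(g_{j-2},g_{j-1})$, with independent uniform variables. This produces an initial segment of $Y_j$ with Green function $g_{j-1}$. Each function \eqref{e7} depends only on the steps up to $t$. Hence, given $Y_j$, the step $t$ survives all the cuts with a probability equal to the product of these functions, the product being zero as soon as one of them vanishes. The ratios in \eqref{e7} are at most one and telescope, so that this product is $M_j(t)$. As in Lemma \ref{l2}, these probabilities determine the conditional law of the segment. Finally, $M_j(t)=0$ if $t$ or an earlier step has its tail in $T_{j-1}$.
\end{proof}

For the continuous-time process of \cite{gs}, the first holding time is exponential and independent of the jumps, so that $U_j$ can be read off from it. The forest is then a function of the stopped walks alone.

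\section{Applications}\label{s5}

We call \emph{vertex rule} the variant of the algorithm in which \eqref{e4} is replaced by $g_j=\Gamma_{T_j}$. By Assertion \ref{a3}, it consists in running each reflected walk until it hits a vertex of the previous branches and applying $\mf L$ to the whole of it.

\begin{proposition}\label{p2}
The vertex rule generates the free forest if and only if, in the algorithm of Theorem \ref{t2}, $g_j=\Gamma_{T_j}$ almost surely for all $j$.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem \ref{t2}. For the converse, run the vertex rule. At stage $j$ write $T=T_{j-1}$, $K_n=K_n(X_j)$, $K=K(X_j)$ and $g'_j=\lim_n\Gamma_{T\cup K_n}$. For fixed $k$ and large $n$, $K_n\supset K\cap V_k$, so that $\Gamma_{T\cup(K\cap V_k)}-\Gamma_{T\cup K_n}$ is positive semi-definite. Let $n$ and then $k$ tend to infinity. The kernel $d_j=\Gamma_{T_j}-g'_j$ is positive semi-definite, and it vanishes if one of its arguments is in $T_j$.

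Fix $e\in E$, and let $Z_j=\Phi_{\Gamma_{T_j}}(\{e\}\setminus F_j)$. If $e\in F_j$, both its endpoints are in $T_j$ by Assertion \ref{a4}. Lemma \ref{l5} thus gives $\mb E[Z_j-Z_{j-1}]=\mb E[\Phi_{d_j}(\{e\})]\ge0$. Since $Z_j=\mb 1\{e\in F\}$ from some deterministic index on,
\[
\mb P[e\in F]\;=\;\mb P[e\in\mf F]+\sum_{j\ge1}\mb E\big[\Phi_{d_j}(\{e\})\big]\;.
\]
If $F$ has the law of $\mf F$, then $\Phi_{d_j}(\{e\})=0$ almost surely for all $e$ and $j$. Write $d_j$ as the Gram matrix of a family of vectors indexed by $V$. These vectors agree across each edge and vanish at $o$, so that $d_j=0$. Hence the two algorithms coincide.
\end{proof}

\smallskip\noindent{\bf 1. Lattices and products with a tree.}
Hypothesis (a) below holds on every transient transitive graph whose free and wired forests agree, and in particular on $\bb Z^d$, $d\ge3$. Indeed, on such a graph a function of finite energy is a constant plus a limit in energy of finitely supported functions \cite[Chapters 9 and 10]{lp}, and $\sup|f|^2\le C\,\mc E(f)$ for finitely supported $f$. Hypothesis (b) covers the products studied in \cite{pt}.

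\begin{theorem}\label{t3}
The vertex rule generates the free forest in each of the following cases:
\begin{enumerate}
\item[(a)] every function of finite energy has a limit at infinity;
\item[(b)] $G$ is the Cartesian product of a locally finite tree $\bb T$ and a finite connected graph $\bb H$, with unit conductances.
\end{enumerate}
\end{theorem}

\begin{proof}
We show by induction that $g_j=\Gamma_{T_j}$, keeping the notation $T$, $K_n$, $K$ of the previous proof. Call $f\in\mc H_{T\cup K}$ \emph{good} if it vanishes on $K_n$ for all large $n$.

The functions $\Gamma_{T\cup K_n}(\cdot,y)$ have energy at most $\Gamma_o(y,y)$. They therefore converge weakly to $u=g_j(\cdot,y)$, which belongs to $\mc H_{T\cup K}$ and satisfies $\mc E(u,f)=f(y)$ for every good $f$. It is thus enough to prove that the good functions are dense in $\mc H_{T\cup K}$. Fix $f$ in this space.

Assume (a). If $K$ is finite, $f$ is good by Assertion \ref{a4}. Otherwise $f$ tends to zero at infinity. The functions $\operatorname{sign}(f)(|f|-\epsilon)_+$ then have finite support, so they are good, and they converge to $f$ in energy as $\epsilon\downarrow0$.

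Assume (b), and measure depth from a fixed vertex of $\bb T$. Let $k$ exceed the depth of $x_j$. For $s\in\bb T$ at depth $k$, call $\{s\}\times\bb H$ the fibre of $s$, and let $C_s$ be the product with $\bb H$ of the subtree formed by $s$ and its descendants. Let $f_k$ be zero on those sets $C_s$ for which the fibre of $s$ meets $K$, and equal to $f$ elsewhere. Since $f$ vanishes somewhere in such a fibre, the sum of $f^2$ over the fibre is at most $|\bb H|^2$ times the energy of $f$ in it. Hence $\mc E(f-f_k)$ is at most $1+|\bb H|^2$ times the energy of $f$ at depths $\ge k$, and tends to zero.

It remains to see that $f_k$ is good. Take $n$ so large that $V_n\cup\{o\}$ contains all vertices of depth at most $k$, and that $K_n$ and $K$ agree on them. Let $A=V_n\setminus T$, and let $z\in A\cap C_s$ have depth larger than $k$. The minimizer $H_A(\cdot,z)$ of Assertion \ref{a3} vanishes on the fibre of $s$, and therefore outside $C_s$. Thus $Q_A(y,z)=0$ for $y\notin C_s$. By \eqref{e9}, the tails of $\mf R_A\mf L_nX_j$ can enter $C_s$ only through the fibre of $s$. So if $K_n$ meets $C_s$, then $K$ meets this fibre, and $f_k$ vanishes on $C_s$. Hence $f_k=0$ on $K_n$.
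\end{proof}

\smallskip\noindent{\bf 2. A branch which is met at infinity.}
We finally show that Step 3 cannot be replaced by the vertex rule in general.

\begin{theorem}\label{t4}
There are a network, a root and a starting point $x_1$ for which the vertex rule does not generate the free forest, whatever the enumeration $(v_n)$.
\end{theorem}

\begin{proof}
The vertex set is a disjoint union of layers $\Lambda_n$, $n\ge0$, each carrying a probability measure $\mu_n$, with $\Lambda_0=\{o\}$. For $n\ge1$, the layer $\Lambda_n$ consists of a \emph{hub} $h_n$ of mass $a_n=1/(100n^2)$ and of $m_n$ \emph{ordinary} vertices of equal mass. Set
\[
c(u,v)\;=\;2^n\mu_n(u)\,\mu_{n+1}(v)\;,\qquad u\in\Lambda_n\;,\ v\in\Lambda_{n+1}\;.
\]
Then $\mu_n(v)\le\pi(v)\le2^{n+1}\mu_n(v)$ on $\Lambda_n$. Let $x=x_1$ be an ordinary vertex of $\Lambda_1$, and write $g=\Gamma_o$, $X=X_1$.

If $A=\Lambda_1\cup\dots\cup\Lambda_r$, the extension of least energy of data on $A$ is constant beyond $\Lambda_r$, equal to their $\mu_r$-average. The layers of the tails of $\mf R_AX$ therefore follow a chain which moves down with probability $1/3$, and otherwise moves up or stays at $r$. It is killed at $0$. Given the layers, the tails other than the first are independent, with laws $\mu_n$. In particular, the number $Z_n$ of steps with tail in $\Lambda_n$ has a finite second moment which does not depend on the sequence $(m_n)$. Choose $m_n\ge100\cdot4^n\,\mb E[Z_n^2]$.

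The expected number of pairs of steps with the same ordinary tail is then at most $\sum_n\mb E[Z_n^2]/m_n\le1/300$. The sum of $\pi$ over the ordinary tails of $X$ also has finite expectation.

\smallskip
\emph{The branch is infinite with positive probability.} The path $X$ begins with a usual random walk, which never hits $o$ with probability $1/2$. This walk visits each layer at most three times on average, so it visits a hub with probability at most $3\sum_na_n<1/20$. Thus, with positive probability, it is infinite and none of its vertices is a tail of $X$ twice. In this case none of its steps is ever deleted.

\smallskip
\emph{The branch contains finitely many hubs.} At each arrival in $\Lambda_r$, $r\ge2$, the walk is at $h_r$ with probability $a_r$. Independently, it reaches $\Lambda_1$ before the next arrival with probability at most $2^{1-r}$. So after its first arrival it reaches $\Lambda_1$ before $h_r$ with probability at most $\epsilon_r=2^{1-r}/a_r$. For $n<r$, the walk from $h_n$ therefore reaches $\Lambda_1$ before $h_r$ with probability at most $q=2^{1-n}+\epsilon_r$.

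By Proposition \ref{p1}, to bound $\mb P[h_n\in K]$ we may assume that $v_1=h_r$. A step with tail $h_n$ survives $\mf E_{h_r}$ only if no step with tail $h_r$ precedes it, or none follows it. The expected number of steps of the first kind is $\pi(h_n)\,g^{\{h_r\}}(h_n,x)\le\pi(h_n)\,q\,g(x,x)$. That of the second kind is at most $\pi(h_n)\,g(x,h_n)\,q$, which obeys the same bound. Letting $r\to\infty$, we get
\[
\mb P[h_n\in K]\;\le\;8\,g(x,x)\,a_n\;.
\]
Hence $K$ contains finitely many hubs, and $\sum_{v\in T_1}\pi(v)<\infty$ almost surely.

\smallskip
\emph{If the branch is infinite, the sets $K_n$ contain arbitrarily distant hubs.} As $\sum_r\epsilon_r<\infty$, almost surely $X$ is finite or visits infinitely many hubs. By Lemma \ref{l4} with $S=\varnothing$, the law of $\mf L_nX$ is bounded by a constant multiple of the law of $X$. So the same alternative holds for each $\mf L_nX$. If $\mf LX$ is infinite, it therefore differs from every $\mf L_nX$, and infinitely many of the erasures $\mf E_{v_n}$ delete something. For such $n$, the vertex $v_n$ is a repeated tail of $X$ and belongs to $K_n$. Only finitely many ordinary vertices are repeated, which proves the claim.

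\smallskip
We now compare $g_1$ with $\Gamma_{T_1}$ on the event that the branch is infinite. Let $f\in\mc H_{\{o\}}$. By Jensen's inequality,
\[
2^n[\mu_{n+1}(f)-\mu_n(f)]^2\;\le\;\mc E(f)\;,\qquad
2^na_n[f(h_n)-\mu_{n+1}(f)]^2\;\le\;\mc E(f)\;.
\]
Thus $f(\infty)=\lim_n\mu_n(f)$ is a continuous linear functional, and $f(h_n)\to f(\infty)$ uniformly on sets of bounded energy. The functions $g^{K_n}(\cdot,y)$ have bounded energy and converge weakly to $g_1(\cdot,y)$. Along a subsequence they vanish at hubs which tend to infinity. Hence the functional vanishes at $g_1(\cdot,y)$ for every $y$.

If $g_1$ were equal to $\Gamma_{T_1}$, these functions would span a dense subspace of $\mc H_{T_1}$, and the functional would vanish on $\mc H_{T_1}$. However, since $\sum_{v\in T_1}\pi(v)<\infty$, the indicator $f$ of $V\setminus T_1$ belongs to $\mc H_{T_1}$ and satisfies $f(\infty)=1$. Therefore $g_1\ne\Gamma_{T_1}$ with positive probability, and the theorem follows from Proposition \ref{p2}.
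\end{proof}

\end{document}
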